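\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\vt}{\,\|\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf A short proof of the rule for\\
Littlewood--Richardson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the positive rule of Molev and
Kreiman for multiplying double Schur functions. A factorial monomial is
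multiplied by the linear factors of a tableau, one box at a time, and
the result is antisymmetrized. When a step fails to produce a partition,
the sum over the boxes not yet read is symmetric in two adjacent
variables, and the term vanishes at once. No recurrence for the
coefficients and no bijection or involution on barred tableaux is
needed. The same argument gives the bialternant formula and the rule of
Molev and Sagan for a skew diagram and two sequences of parameters.
\end{abstract}

\section{Introduction}
\label{sec:int}

Fix independent parameters $a=(a_i)_{i\in\ZZ}$, and write $\La_n$ for
the $\ZZ[a]$-algebra of symmetric polynomials in $x_1,\dots,x_n$,
filtered by the degree in $x$. Setting $x_n=a_n$ maps $\La_n$ to
$\La_{n-1}$. The filtered inverse limit $\La$ of these algebras has a
basis of \emph{double Schur functions} $s_\la(x\vt a)$, indexed by
partitions. Following Molev~\cite{m:lr}, the coefficients in
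\begin{equation}\label{lrca}
s_\la(x\vt a)\,s_\mu(x\vt a)=\sum_\nu c_{\la\mu}^\nu(a)\,s_\nu(x\vt a)
\end{equation}
are called the \emph{Littlewood--Richardson polynomials}. Their
specializations include the classical Littlewood--Richardson
coefficients, the structure constants for equivariant Schubert classes
on Grassmannians, and those for quantum immanants; see
\cite[Section~3]{m:lr}.

The main theorem of \cite{m:lr}, found independently by
Kreiman~\cite{k:elr}, expresses $c_{\la\mu}^\nu(a)$ as a sum over
barred tableaux. Every summand is a product of differences $a_i-a_j$
with $i<j$, so the formula exhibits the positivity established by
Graham~\cite{g:pe}. The purpose of this paper is to give a simpler
proof of that theorem, which is stated in full as
Theorem~\ref{thm:lrr} below.

Several proofs are known. The one in \cite{m:lr} adapts the method of
Molev and Sagan~\cite{ms:lr}. A vanishing theorem leads to a recurrence
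for the coefficients, and a weight-preserving bijection shows that the
tableau sum satisfies it. Kreiman~\cite{k:elr} extends Stembridge's
proof~\cite{s:cp} of the classical rule by alternants. Fun~\cite{f:ro}
uses raising operators, a Pieri rule and a cancellation in the
Jacobi--Trudi determinant. One can also start from the puzzle rule of
Knutson and Tao~\cite{kt:pe}, which Zinn-Justin~\cite{z:lr} derived
from the Yang--Baxter equation, and pass to tableaux by a bijection
from \cite{k:elr}. Positive rules in terms of other objects are due to
Thomas and Yong~\cite{ty:es} and to Samuel~\cite{s:ms}.

We now fix the notation, which agrees with that of \cite{m:lr}.
A partition $\la$ is viewed as a \emph{diagram} with $|\la|$ boxes and
column lengths $\la'_1,\la'_2,\dots$. The box $\al=(i,j)$ lies in
row~$i$ from the top and column~$j$ from the left, and its
\emph{content} is $c(\al)=j-i$. A \emph{reverse $\la$-tableau} $T$
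assigns a positive integer $T(\al)$ to each box, with rows weakly
decreasing rightwards and columns strictly decreasing downwards.
For $x=(x_1,\dots,x_n)$ put
\begin{equation}\label{defdouble}
s_\la(x\vt a)=\sum_T\prod_{\al\in\la}
\big(x_{T(\al)}-a_{T(\al)-c(\al)}\big),
\end{equation}
where $T$ runs over the reverse $\la$-tableaux with entries at most
$n$. The symmetry of this polynomial is a special case of
Lemma~\ref{lem:sym} below. It is zero if $\la$ has more than $n$ rows.
Otherwise its component of top degree in $x$ is the ordinary Schur
polynomial, so we obtain a basis of $\La_n$. A tableau containing $n$
has $T(1,1)=n$, and its term is divisible by $x_n-a_n$. Hence the
polynomials \eqref{defdouble} for all $n$ form an element of $\La$,
which is the double Schur function.

The closest earlier argument is Kreiman's. As he does, we use
alternants, and we follow Stembridge in obtaining the bialternant
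formula from the case $\mu=\varnothing$. Kreiman first expands the
product over all barred tableaux and then cancels the unwanted ones.
The weight of an entry depends on the bars read before it, which makes
the cancellation delicate. To carry it out, he splits the weights into
monomials indexed by ``hatted'' tableaux and constructs involutions on
these. This construction and the two lemmas that rely on it occupy
three sections of \cite{k:elr}.

Our observation is that the unwanted barred tableaux need never be
formed. We expand one box at a time, and keep the contribution of the
unread boxes as a polynomial in $x$, which does not depend on the bars.
At the first forbidden step this polynomial is symmetric in the two
variables concerned, and antisymmetrization kills the term. The
symmetry is a statement about ordinary tableaux. We check it with the
free entries of Bender and Knuth~\cite{bk:ep}, in the way familiar for
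flagged Schur polynomials (cf.\ Wachs~\cite{w:fs}), and with a
telescoping sum that is also used in \cite{m:lr,ms:lr}. For $a=0$ this
is a form of Stembridge's argument. The positivity step,
Lemma~\ref{lem:pos}, is a direct and shorter version of the counting in
\cite[Lemmas~2.6--2.8]{m:lr}. No result of these papers is assumed in
the proof.

\section{Multiplication rule}
\label{sec:mr}

Fix diagrams $\la$ and $\mu$. A \emph{barred word} is a word in the
positive integers in which some letters carry a bar. To \emph{read} it,
start with $\mu$, go through the letters from left to right, and add a
box to row $r$ at each barred letter $\overline r$. Unbarred letters
add nothing. The word is \emph{admissible} if the result is a diagram
after every step. Its barred letters then determine, and are determined
by, a sequence of diagrams
\begin{equation}\label{r}
R:\qquad \mu=\rho^{(0)}\to\rho^{(1)}\to\dots\to\rho^{(l)}=\nu,
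\end{equation}
in which each arrow adds one box.

Put $N=|\la|$ and list the boxes of $\la$ as $\be_1,\dots,\be_N$, going
up the first column, then up the second, and so on. The \emph{column
word} of a tableau $T$ is $T(\be_1)\dots T(\be_N)$. Let $\Tc(\la,R)$
consist of the reverse $\la$-tableaux with some entries barred whose
column word is admissible and gives the sequence $R$. If
$T\in\Tc(\la,R)$ and $T(\al)$ is unbarred, let $\rho(\al)$ be the
diagram that has been reached when the box $\al$ is read. The
\emph{weight} of $T$ is
\begin{equation}\label{weight}
w(T)=\prod_{\substack{\al\in\la\\ T(\al)\text{ unbarred}}}
\Big(a_{T(\al)-\rho(\al)_{T(\al)}}-a_{T(\al)-c(\al)}\Big).
\end{equation}
The tableau $T$ is \emph{$\nu$-bounded} if $T(1,j)\le\nu'_j$ for
$1\le j\le\la_1$.

\begin{thm}[{Molev \cite[Theorem~2.1]{m:lr}, Kreiman \cite{k:elr}}]
\label{thm:lrr}
If $\mu\not\subseteq\nu$ then $c_{\la\mu}^\nu(a)=0$. Otherwise
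\begin{equation}\label{lrrule}
c_{\la\mu}^\nu(a)=\sum_R\
\sum_{\substack{T\in\Tc(\la,R)\\ T\text{ is $\nu$-bounded}}} w(T),
\end{equation}
where $R$ runs over the sequences \eqref{r} from $\mu$ to $\nu$.
Every unbarred box $\al=(i,j)$ of a tableau in this sum satisfies
$\rho(\al)_{T(\al)}\ge j>c(\al)$.
\end{thm}

The last assertion says that each factor has the form $a_p-a_q$ with
$p<q$. The inequality stated in \cite{m:lr} is
$\rho(\al)_{T(\al)}>c(\al)$; the sharper bound $j$ appears among the
positivity criteria of \cite{k:elr}.

\begin{example}\label{ex:calc}
Let $\la=(2)$ and $\mu=(1,1)$. For $\nu=(2,1)$ the tableaux in
\eqref{lrrule} are $\overline1\,1$, $1\,\overline1$ and
$2\,\overline1$, of weights $a_{-1}-a_0$, $a_0-a_1$ and $a_1-a_2$.
The only tableaux for other $\nu$ are $\overline1\,\overline1$ and
$\overline3\,\overline1$. Omitting the arguments $(x\vt a)$, we get
\[
s_{(2)}\,s_{(1,1)}=s_{(3,1)}+s_{(2,1,1)}+(a_{-1}-a_2)\,s_{(2,1)}.
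\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lrr}]
The argument rests on three lemmas. Choose $n$ so that $\la$ and $\mu$
have at most $n$ rows, let $x=(x_1,\dots,x_n)$, and take all letters
and entries from $\{1,\dots,n\}$. For a word $u$ of length $k\le N$ set
\begin{equation}\label{tail}
F_u=\sum_T\ \prod_{p=k+1}^N
\big(x_{T(\be_p)}-a_{T(\be_p)-c(\be_p)}\big),
\end{equation}
where $T$ runs over the reverse $\la$-tableaux, without bars, whose
column word begins with $u$. Thus $F_\varnothing=s_\la(x\vt a)$.
If $k=N$, then $F_u$ is $1$ when $u$ is the column word of a reverse
$\la$-tableau, and $0$ otherwise.

\begin{lem}\label{lem:sym}
Let $1\le r<n$. If $u$ is empty or ends with $r+1$, then $F_u$ is
symmetric in $x_r$ and $x_{r+1}$.
\end{lem}

\begin{proof}
Let $j$ be the column of $\be_k$, with $j=0$ if $u$ is empty, and let
$T$ occur in \eqref{tail}. The entries above $\be_k$ exceed $r+1$, so
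$x_r$ and $x_{r+1}$ come only from columns to the right of column $j$.
Call an entry $r$ or $r+1$ \emph{paired} if its column contains both
values. Call it \emph{free} if it is unpaired and lies to the right of
column~$j$. By the hypothesis on $u$, an entry $r$ in column $j$ is
paired.

Within a row, an $r+1$ to the left of a paired $r+1$ is paired, since
the entry below it is at least $r$ and less than $r+1$. Likewise, an
$r$ to the right of a paired $r$ is paired. So the entries $r+1$ and
$r$ of a row come in the order
\[
\text{paired entries $r+1$},\qquad\text{unpaired entries},\qquad
\text{paired entries $r$},
\]
and the free entries of the row, if any, fill an interval. An entry
just to the right of this interval is at most $r$. An entry just to its
left is at least $r+1$: an $r$ in that place would be unpaired but not
free, and so would lie in column $j$, which we have excluded. The
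entries above the interval exceed $r+1$, and those below it are less
than $r$.

We may therefore refill the intervals, independently of each other,
with arbitrary weakly decreasing words in $r+1$ and $r$. The result is
again a tableau in \eqref{tail}, with the same intervals. This divides
the tableaux into classes, and the sum over a class is a product of
factors of three kinds. An entry other than $r$ and $r+1$ gives a
factor not involving $x_r$ or $x_{r+1}$. A pair to the right of column
$j$ gives a factor of the form $(x_{r+1}-a_q)(x_r-a_q)$, because
$T(\al)-c(\al)$ is the same for its two boxes. An interval of $d$ boxes,
whose first box has content $c$, gives
\[
\sum_{e=0}^d\ \prod_{i=0}^{e-1}(x_{r+1}-z_i)\prod_{i=e+1}^d(x_r-z_i)
=\frac{\prod_{i=0}^d(x_{r+1}-z_i)-\prod_{i=0}^d(x_r-z_i)}{x_{r+1}-x_r},
\]
where $z_i=a_{r+1-c-i}$ and $e$ counts the entries $r+1$. (Multiply the
$e$-th term by $(x_{r+1}-z_e)-(x_r-z_e)$, and the sum telescopes.)
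All these factors are symmetric in $x_r$ and $x_{r+1}$.
\end{proof}

Let $\Ac=\sum_{\sigma\in\mathfrak S_n}(\operatorname{sgn}\sigma)\,\sigma$
be the antisymmetrizer in $x_1,\dots,x_n$. It is $\La_n$-linear, and it
kills every polynomial that is symmetric in two of the variables. For
an $n$-tuple $\rho$ of nonnegative integers put
\[
m_\rho=\prod_{i=1}^n\ \prod_{p=i-\rho_i+1}^n(x_i-a_p),
\qquad A_\rho=\Ac(m_\rho).
\]
If $\ve_t$ denotes the $t$-th unit vector, then
$m_{\rho+\ve_t}=(x_t-a_{t-\rho_t})\,m_\rho$. Hence, for any $z$,
\begin{equation}\label{step}
(x_t-z)\,m_\rho=m_{\rho+\ve_t}+(a_{t-\rho_t}-z)\,m_\rho.
\end{equation}
The two terms will correspond to a barred and an unbarred letter $t$.

\begin{lem}\label{lem:exp}
We have
\begin{equation}\label{expand}
s_\la(x\vt a)\,A_\mu=\sum_\nu\sum_R\sum_{T\in\Tc(\la,R)}w(T)\,A_\nu,
\end{equation}
where $\nu$ runs over the diagrams with at most $n$ rows and $R$ over
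the sequences \eqref{r}.
\end{lem}

\begin{proof}
For an admissible barred word $u$ of length $k\le N$, let $\rho^u$ be
the diagram reached after reading $u$. Define $w(u)$ by placing the
letters of $u$ in $\be_1,\dots,\be_k$ and taking the product
\eqref{weight} over these boxes, and define $F_u$ by ignoring the bars.
Set
\[
S_k=\sum_u w(u)\,\Ac(m_{\rho^u}F_u),
\]
the sum being over the admissible barred words of length $k$. The
polynomial $F_\varnothing$ is symmetric by Lemma~\ref{lem:sym}, so
$S_0$ is the left hand side of \eqref{expand}. The right hand side is
$S_N$. We show that $S_k=S_{k+1}$ for $k<N$.

Take a word $u$ occurring in $S_k$, and write $\rho=\rho^u$ and
$c=c(\be_{k+1})$. Sorting the tableaux in \eqref{tail} by their entry in
$\be_{k+1}$ gives $F_u=\sum_t(x_t-a_{t-c})F_{ut}$. So, by \eqref{step},
\[
w(u)\,m_\rho F_u=\sum_{t=1}^n w(u)\,m_{\rho+\ve_t}F_{ut}
+\sum_{t=1}^n w(u)\,(a_{t-\rho_t}-a_{t-c})\,m_\rho F_{ut}.
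\]
Apply $\Ac$. The second sum gives the terms of $S_{k+1}$ indexed by the
words $u\,t$. In the first sum, those $t$ for which $\rho+\ve_t$ is a
diagram give the terms indexed by the admissible words
$u\,\overline t$. For any other $t$ we have $t\ge2$ and
$\rho_{t-1}=\rho_t$. Then $m_{\rho+\ve_t}$ is symmetric in $x_{t-1}$
and $x_t$ by its definition, and so is $F_{ut}$ by Lemma~\ref{lem:sym}.
Hence $\Ac(m_{\rho+\ve_t}F_{ut})=0$, and summing over $u$ gives
$S_k=S_{k+1}$.
\end{proof}

\begin{lem}\label{lem:pos}
Let $T\in\Tc(\la,R)$, where $R$ ends at $\nu$.
\begin{itemize}
\item[\rm(i)] If $w(T)\ne0$, then $T$ is $\nu$-bounded.
\item[\rm(ii)] If $T$ is $\nu$-bounded, then $\rho(\al)_{T(\al)}\ge j$
for every unbarred box $\al=(i,j)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $t_j=T(1,j)$. We show by induction on $j$ that row $t_j$ of the
current diagram has at least $j$ boxes once $(1,j)$ has been read. This
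gives $\nu_{t_j}\ge j$, that is, $t_j\le\nu'_j$. Let $\rho$ be the
diagram reached just before $(1,j)$ is read. Then $\rho_{t_j}\ge j-1$:
this is trivial for $j=1$, and for $j>1$ we have
$\rho_{t_j}\ge\rho_{t_{j-1}}\ge j-1$, since $t_j\le t_{j-1}$. If
$T(1,j)$ is barred, row $t_j$ now gains a box. If it is unbarred, then
$\rho_{t_j}\ne j-1$, as otherwise its factor in \eqref{weight} would be
zero.

(ii) Put $t=T(\al)$, and let $q$ be the last column of $T$ containing
$t$, barred or not. Then $t\le T(1,q)\le\nu'_q$, so $\nu_t\ge q$.
Each column contains $t$ at most once, so at most $q-j$ boxes are added
to row $t$ after $\al$ is read. Thus $\rho(\al)_t\ge\nu_t-(q-j)\ge j$.
\end{proof}

Part (ii) is the last assertion of the theorem. To prove the others,
let $C_{\la\mu}^\nu$ denote the right hand side of \eqref{lrrule}, an
empty sum if $\mu\not\subseteq\nu$. The entries of a $\nu$-bounded
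tableau are at most $\nu'_1$, so restricting them to $\{1,\dots,n\}$
loses nothing when $\nu'_1\le n$. Lemmas~\ref{lem:exp} and
\ref{lem:pos}(i) give
\begin{equation}\label{almost}
s_\la(x\vt a)\,A_\mu=\sum_{\nu'_1\le n}C_{\la\mu}^\nu\,A_\nu.
\end{equation}

First take $\mu=\varnothing$. A tableau counted in
$C_{\la\varnothing}^\nu$ satisfies $\la'_j\le T(1,j)\le\nu'_j$ for
$j\le\la_1$, and it has $|\nu|$ bars, so $|\nu|\le|\la|$. This forces
$\nu=\la$, all entries barred, and column $j$ equal to
$1,2,\dots,\la'_j$ from bottom to top. That tableau does occur, with
weight $1$, since reading it builds $\la$ column by column. Therefore
\begin{equation}\label{bialt}
s_\la(x\vt a)\,A_\varnothing=A_\la
\end{equation}
for every diagram $\la$ with at most $n$ rows.

Now let $\mu$ be arbitrary. The factor of $m_\varnothing$ involving
$x_i$ is monic of degree $n-i$, so $A_\varnothing$ is the Vandermonde
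determinant and is nonzero. Dividing \eqref{almost} by $A_\varnothing$
and using \eqref{bialt} for $\mu$ and $\nu$, we obtain
\[
s_\la(x\vt a)\,s_\mu(x\vt a)
=\sum_{\nu'_1\le n}C_{\la\mu}^\nu\,s_\nu(x\vt a).
\]
Comparison with the image of \eqref{lrca} in $\La_n$ shows that
$c_{\la\mu}^\nu(a)=C_{\la\mu}^\nu$ whenever $\nu'_1\le n$. As $n$ can
be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{remark}
(i) Relation \eqref{bialt} is the known bialternant formula for
factorial Schur polynomials; see Goulden and Greene~\cite{gg:nt} and
Macdonald~\cite{m:sf}.

(ii) In Example~\ref{ex:calc} with $n=2$, the one-letter word
$\overline2$ is not admissible. The term discarded at this step is
\[
m_{(1,2)}F_2=(x_1-a_1)(x_1-a_2)(x_2-a_1)(x_2-a_2)\,(x_1+x_2-a_0-a_1),
\]
which is visibly symmetric. It accounts at once for the four barred
tableaux that begin with $\overline2$.
\end{remark}

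\section{Application to the Molev--Sagan rule}
\label{sec:appl}

The argument also proves the more general rule of \cite{ms:lr}, in the
form given in \cite[Lemma~2.4 and Remark~2.5]{m:lr}. Keep
$x=(x_1,\dots,x_n)$, let $b=(b_i)_{i\in\ZZ}$ be a second sequence of
parameters, and let $\theta$ be a skew diagram. Define
$s_\theta(x\vt b)$ by \eqref{defdouble} with $\theta$ and $b$ in place
of $\la$ and $a$, and define $\Tc(\theta,R)$ as in
Section~\ref{sec:mr}, with entries at most $n$.

\begin{cor}\label{cor:ms}
If $\mu$ and $\nu$ have at most $n$ rows, then the coefficient of
$s_\nu(x\vt a)$ in $s_\theta(x\vt b)\,s_\mu(x\vt a)$ is
\[
\sum_R\sum_{T\in\Tc(\theta,R)}\
\prod_{\substack{\al\in\theta\\ T(\al)\text{ unbarred}}}
\Big(a_{T(\al)-\rho(\al)_{T(\al)}}-b_{T(\al)-c(\al)}\Big),
\]
where $R$ runs over the sequences \eqref{r}.
\end{cor}

\begin{proof}
Replace $\la$ by $\theta$, and replace the subtracted parameters
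$a_{T(\al)-c(\al)}$ by $b_{T(\al)-c(\al)}$ in \eqref{weight} and
\eqref{tail}. Leave $m_\rho$ unchanged. The proof of
Lemma~\ref{lem:sym} uses only one property of the shape: if it contains
the top left and bottom right boxes of a rectangle, then it contains
the whole rectangle. Skew diagrams have this property. Since $z$ is
arbitrary in \eqref{step}, the proof of Lemma~\ref{lem:exp} applies
with $z=b_{t-c}$. Divide the resulting identity by $A_\varnothing$ and
use \eqref{bialt}.
\end{proof}

\end{document}
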